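\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\Price}{\mathsf{Price}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\rmd}{\mathrm{d}}

\title{Optimal Random-Order Packing\\ with Polylogarithmic Memory per Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online packing in random order extends the $k$-secretary problem to $m$ resources of capacity $k$ each. When every option touches at most $d$ resources, the best competitive ratio is $1-\Theta(\sqrt{\log(2d)/k})$. The algorithm of Kesselheim, Radke, T\"onnis and V\"ocking (STOC 2014) attains this ratio by storing the whole input and solving a linear program at every arrival. Price-based algorithms need little memory, but their guarantees have $\log m$ in place of $\log(2d)$ and are vacuous for $k<\log m$. We attain the optimal ratio with polylogarithmically many bits per resource and $O(1)$ demand queries per arrival. The result covers packing linear programs and combinatorial auctions with bounded complementarities. In particular, it gives ratio $1-O(1/\sqrt{k})$ for weighted $b$-matching, generalized assignment and XOS auctions, however many resources there are. We also prove that every constant ratio requires $\Omega(m)$ bits, so the memory bound is tight up to polylogarithmic factors.
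\end{abstract}

\section{Introduction}
The $k$-secretary problem asks an online algorithm to pick $k$ out of $n$ randomly ordered numbers with the largest possible sum. Kleinberg~\cite{Kle05} showed that the best competitive ratio is $1-\Theta(1/\sqrt{k})$, and Qiao and Zhang~\cite{QZ25} showed that $O(\log k)$ words of memory suffice to attain it. With a single resource, then, a small memory costs essentially nothing.

Most applications have many resources: a router has several links, an ad server has many advertisers, and an auctioneer sells many kinds of items. The standard model is \emph{online packing}. There are $m$ resources of capacity $k$, and each arriving request offers a menu of options, each with a value and a consumption vector. If every option touches at most $d$ resources, the algorithm of Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV14} has ratio $1-O(\sqrt{\log(2d)/k})$. This is optimal~\cite{Kle05,AWY14}, and it does not depend on $m$.

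That algorithm keeps every request it has seen, and its analysis relies on this. It solves a linear program over the past requests, and the solution must be independent of their order. Storing even one request may be infeasible, since a bidder in a combinatorial auction can have a valuation whose description is exponential in $m$.

The small-memory alternative is to maintain one price per resource. Given an estimate of the optimum, such algorithms achieve ratio $1-O(\sqrt{\log(2m)/k})$~\cite{AD15,GM16}. Their loss grows with the number of resources even when $d=1$, and they guarantee nothing once $m$ is exponential in $k$. This leaves the question of~\cite{QZ25} open for many resources:
\begin{quote}
\emph{Does the optimal ratio for online packing require remembering past requests, or is a small amount of memory per resource enough?}
\end{quote}

\subsection{Problem Setup}
\paragraph{Requests.} We use one model for linear programs and auctions. It records how much of an option's value is at stake on each resource. Fix integers $1\le k\le n$, $1\le d\le m$ and $W\ge1$.

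\begin{definition}[Request of degree $d$]\label{def:request}
An \emph{option} is a triple $(w,a,s)$ consisting of a value $w\in\{0,\ldots,W\}$, sizes $a\in\{0,1/W,\ldots,1\}^m$ and stakes $s\in\{0,\ldots,W\}^m$, where $s_j>0$ exactly when $a_j>0$. A \emph{request of degree $d$} is a set of options that contains $(0,0,0)$, and in which every option $(w,a,s)$ satisfies the following.
\begin{enumerate}
\item $\sum_j s_j\le d\cdot w$.
\item For every $J\subseteq[m]$, the request contains an option of value at least $w-\sum_{j\in J}s_j$ that has size $0$ on $J$ and size at most $a_j$ on every other resource $j$. Passing to this option is called \emph{trimming $J$}.
\end{enumerate}
\end{definition}

The definition includes the following settings.
\begin{itemize}
\item \emph{Packing linear programs.} A request is a set of columns with at most $d$ nonzero entries each. Put $s_j=w$ on the support of a column. Trimming a resource in the support discards the column. The case $d=1$ includes knapsack, weighted $b$-matching and generalized assignment.
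\item \emph{XOS auctions.} A valuation is a maximum of additive functions. An option is one of these functions together with a bundle in its support, and $s_j$ is the weight of item $j$. Here $d=1$, however large the bundles are. All monotone submodular valuations are XOS.
\item \emph{MPH-$d$ auctions}~\cite{FFI15}. A valuation is a maximum over hypergraphs with nonnegative edge weights and edges of size at most $d$. An option is a set of positive edges from one hypergraph, and $s_j$ is the total weight of those that contain $j$.
\end{itemize}
Unequal capacities can be handled by rescaling. For $W\ge n$, rounding sizes up to multiples of $1/W$ adds at most one unit to each load, which costs a factor $1-O(1/k)$.

\begin{problem}[Random-order packing]
An unknown list of $n$ requests of degree $d$ arrives in uniformly random order. The algorithm knows $n,m,k,d,W$. It irrevocably chooses one option from each request on arrival, and the total size chosen on each resource must be at most $k$. It is $\alpha$-competitive if its expected total value is always at least $\alpha\cdot\OPT$, where
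\[
\OPT\coloneqq\max\Big\{\sum_{i,o}x_{io}w_o \;:\; x\ge0,\ \ \sum_o x_{io}=1\ \ \forall i,\ \ \sum_{i,o}x_{io}a_{oj}\le k\ \ \forall j\Big\}
\]
is the fractional optimum and $o$ ranges over the options of request $i$.
\end{problem}

\paragraph{Memory model.} Memory is the number of bits carried from one arrival to the next, and past requests cannot be revisited. A word has $O(L)$ bits, where $L\coloneqq\ln(enmW)$. Our algorithms use fresh random bits, and access the current request only by trimming and by \emph{demand queries}. A demand query at prices $p\in\mathbb{R}_{\ge0}^m$ returns an option maximizing $w-\langle p,a\rangle$, with ties broken by a fixed rule.

\paragraph{Notations.} We write $x^+=\max\{x,0\}$ and $|p|=\sum_jp_j$, and set
\[
\Lambda\coloneqq1+\ln d,\qquad \eps(K)\coloneqq\sqrt{\Lambda/K},\qquad r\coloneqq k/n,\qquad \nu\coloneqq\OPT/k.
\]
Thus a block of $\ell$ requests has a fair share $K=r\ell$ of each capacity and $K\nu$ of the optimum. We assume $\OPT>0$, which implies $\OPT\ge1$. An option with $a_j>0$ makes a \emph{use} of resource $j$, whose \emph{density} is $y_j\coloneqq s_j/a_j\in[1,W^2]$. We put $y_j=0$ if $a_j=0$.

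\subsection{Our Results}
Polylogarithmic memory per resource turns out to be enough for the optimal ratio.

\begin{theorem}\label{thm:main}
There is a random-order packing algorithm with competitive ratio
\[
1-O\left(\sqrt{\frac{\log(2d)}{k}}\right)
\]
that uses $O(mL^2)$ words of memory and makes $O(1)$ demand queries to each request.
\end{theorem}

The hidden constants are absolute, and we have not optimized them. The lower bounds of \cite{Kle05} for $d=1$ and of \cite{AWY14}, applied to $d$ resources, show that the order of the loss is optimal even with unlimited memory. To our knowledge, the optimal ratio was not known to be attainable in near-linear memory even for weighted $b$-matching. The algorithm solves no linear program.

\paragraph{Small capacities.} \Cref{thm:main} is informative for $k=\Omega(\log 2d)$. Below this range, a reduction gives the following.

\begin{corollary}\label{cor:small}
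Let $\kappa=k$ if all sizes lie in $\{0,1\}$, and let $\kappa=k-1$ otherwise. If $\kappa\ge1$, the same memory and query bounds allow a competitive ratio of $\Omega\big(d^{-1/\kappa}\cdot\min\{1,\kappa/\log(2d)\}\big)$.
\end{corollary}

This is within a factor $O(\log 2d)$ of the ratio $\Omega(d^{-1/(k-1)})$ that \cite{KRTV14} obtain with unlimited memory. For XOS auctions it is a constant for every $k\ge1$.

\paragraph{A memory lower bound.} The linear dependence on $m$ cannot be avoided.

\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $1\le S\le m/2$, every algorithm with $S$ bits of memory has competitive ratio $O(1/\log(m/S))$. This holds already for $d=1$, $W\le m$ and $n=O(km\log m)$, with requests that each ask for at most one unit of one resource.
\end{theorem}

For polynomially bounded parameters, the memory needed for the optimal ratio is therefore $m$ up to polylogarithmic factors. Our algorithm is neither comparison-based nor truthful, and for $m=1$ the memory bound of~\cite{QZ25} is better than ours. We do not determine whether the exact constant $1/e$ for unit-supply XOS auctions~\cite{KRTV13} is attainable in near-linear memory.

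\subsection{Related Work}
\paragraph{Online packing in random order.} Early algorithms learn dual prices by solving a linear program on a sample~\cite{DH09,AWY14,MR14}, and need capacities polynomial in $m$. The optimal ratio is due to~\cite{KRTV14}, and our \Cref{lem:utility} is a dual form of their sampling lemma. Multiplicative price updates were analyzed in \cite{DJSW19} for i.i.d.\ arrivals and in \cite{AD15,GM16} for random order. The potential argument in \Cref{lem:price} follows this line of work, and its additive term resembles the update of Buchbinder and Naor~\cite{BN09}. Other first-order methods~\cite{BLM23,LZ26,Lyu26} prove additive regret bounds for stochastic arrivals, which do not yield a worst-case ratio independent of $m$.

\paragraph{Secretary problems and auctions.} The closest technique is that of D\"utting, Kesselheim, Lucier, Reiffenh\"auser and Singla~\cite{DKL24}. They run a greedy price process on one sample, show the same prices to a second sample to obtain item thresholds, and then show them to the real bidders. We take this three-block design from them. They obtain a constant ratio for XOS auctions with unit supply. Memory is not their subject, but their algorithm appears to need little of it, so we claim no novelty for that case of \Cref{cor:small}. What is new here is a process that loses only the optimal $O(\sqrt{\log(2d)/k})$ fraction, for every $d$, and a way to make the memory polylogarithmic in $k$. Our geometrically growing stages go back to~\cite{Kle05}. Recent work settles the matroid secretary conjecture~\cite{Sin26,Hua26} and gives a truthful $\Omega(1/\log\log m)$-competitive mechanism for XOS bidders~\cite{RS26}. These results concern other aspects of the model.

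\paragraph{Decisions under memory constraints.} The algorithm of~\cite{QZ25} reduces $k$-secretary to quantile estimation in random-order streams, a problem studied in \cite{MP80,GM09,MV12}. With many resources there is no fixed stream whose quantile is wanted, because the option a request chooses depends on all the prices. Memory tradeoffs are also known for balanced allocation~\cite{AGL10} and for learning with experts~\cite{PR23}.

\section{Proof Overview}
The discussion in this section is informal, and the proofs do not rely on it.

\subsection{Prices Alone Overdraw the Resources}
Suppose that we give each request its favorite option at the current prices, and then multiply price $j$ by $e^{\eta(a_j-\rho)}$, where $\rho$ is slightly below $r$. If the initial prices $b$ are small, the value collected is about $(1-\eta)\OPT$. However, a resource whose final price is $P_j$ runs ahead of schedule by $\eta^{-1}\ln(P_j/b_j)$. We do not know in advance which resources matter, so $b_j$ may be too small by a factor of $m$. Balancing the two losses gives $\sqrt{\log m/k}$.

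\subsection{Rehearsing and Replaying the Prices}
We add a small multiple $\delta$ of the density of each use to the price. Then the uses of density above $\theta$ run ahead of schedule by only about $\eta^{-1}\ln(P_j/(\delta\theta))$. Most of the overdraft thus consists of uses of low density, which are cheap to trim in hindsight. They cannot be recognized online, because the prices may cause the densities to arrive in increasing order.

We therefore run the process only as a rehearsal on a \emph{training block}, and store its trajectory. Each later request is shown the prices from an independent random moment of the rehearsal. The uses of each resource now arrive in random order, so each resource faces its own secretary problem and can learn a threshold from a \emph{calibration block}.

\subsection{Removing a Factor of $\log k$}
The additive term must have $\delta\approx\eta^2/d$, so a single run loses $\sqrt{\log(dk)/k}$. To remove the $k$ inside the logarithm, the rehearsal begins with a short phase that uses a large step size. The main phase starts from prices proportional to the stakes seen in this short phase. If a resource is still overdrawn, its price has climbed far above the densities of the short phase. Those earlier uses are then cheap, and trimming them makes room.

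\subsection{Large Capacities}
A trajectory for capacity $K$ has about $K$ entries per resource, so we can only afford $K=O(L^2)$. For larger $k$, we serve most of the stream directly by a price process, started from what the rehearsal has learned. The process may overdraw a resource by $O(L/\eta)$. We reserve a short final part of the stream, serve it by replaying the rehearsal, and repay the overdraft by cancelling low-density uses there. As before, a resource is overdrawn only when its price is high compared with the cancelled densities. The potential of the price process therefore pays for the cancellations.

\section{A Multiplicative Price Process}
Let $u_i(p)\ge0$ be the maximum of $w-\langle p,a\rangle$ over the options of request $i$. Trimming $\{j:s_j<p_ja_j\}$ shows that every option of request $i$ satisfies
\begin{equation}\label{eq:trim}
u_i(p)\ \ge\ w-\sum_j\min\{s_j,\,p_ja_j\}.
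\end{equation}
In particular, an option demanded at prices $p$ has $y_j\ge p_j$ on every resource that it uses.

The next lemma says that low prices leave a fresh request with high utility. We prove it in \Cref{sec:technical}.

\begin{lemma}\label{lem:utility}
Fix $n-n'$ positions of the stream. Let $p\ge0$ be determined by the requests in these positions and by independent coins, and let $i$ be the request in some other fixed position. Then
$\E[u_i(p)+r|p|]\ge(1-4\eps(rn'))\,r\nu$.
\end{lemma}

\paragraph{The process.} The process $\Price(\eta,\rho,\delta,b)$ has parameters $\eta\in(0,1/2]$, $\rho\in[0,r]$ and $\delta\in[0,\eta^2/d]$. It starts from a possibly random vector $p_1=b\ge0$ and runs on a block of $\ell$ requests. At step $t$, the request demands $(w_t,a_t,s_t)$ at prices $p_t$ and has utility $u_t$. Resource $j$ receives a \emph{charge} $\xi_{tj}$, and its price becomes
\[
p_{t+1,j}\coloneqq p_{tj}\,e^{\eta(\xi_{tj}-\rho)}+\delta\,\xi_{tj}\,y_{tj}.
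\]
Charges are either \emph{exact}, meaning $\xi_{tj}=a_{tj}$, or \emph{rounded}, meaning that $\xi_{tj}$ is a fresh Bernoulli variable with mean $a_{tj}$. A use with rounded charge $1$ is a \emph{hit}. Let $V=\sum_tw_t$ and $P=p_{\ell+1}$, and let $N_j(\theta)$ count the hits on $j$ with density above $\theta$.

\begin{lemma}\label{lem:price}
The process has the following properties.
\begin{enumerate}
\item[(a)] $\E\big[(1+2\eta)V-|P|/\eta+|b|/\eta\big]\ \ge\ (1-\eta)\,\frac{\rho}{r}\sum_t\E\big[u_t+r|p_t|\big]$.
\item[(b)] $P_j\le\max\{b_j,2W^2\}$. If $b_j>0$, then $\sum_t\xi_{tj}\le\rho\ell+\eta^{-1}\ln(P_j/b_j)$.
\item[(c)] With rounded charges and $\delta>0$, resource $j$ has at most $\rho\ell+1+\eta^{-1}\ln(2W^2/\delta)$ hits. Moreover, for every $c\ge0$,
\[
\int_0^\infty\big(N_j(\theta)-\rho\ell-c\big)^+\rmd\theta\ \le\ \frac{e^{-\eta(c-1)}}{\delta}\cdot\frac{P_j}{\eta}.
\]
\end{enumerate}
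\end{lemma}

\begin{proof}
For (a), use $e^x\le1+x+x^2$ for $|x|\le1$, and $(\xi-\rho)^2\le\xi+\rho$. Averaging over the charges of step $t$ gives
\begin{align*}
\eta^{-1}\,\E\big[|p_{t+1}|-|p_t|\big]
&\le(1+\eta)\langle p_t,a_t\rangle-(1-\eta)\rho|p_t|+\frac{\delta}{\eta}\sum_js_{tj}\\
&\le(1+2\eta)w_t-(1-\eta)(u_t+\rho|p_t|).
\end{align*}
The second step uses $\langle p_t,a_t\rangle=w_t-u_t$ and $\sum_js_{tj}\le dw_t$. Since $u_t\ge0$, we have $u_t+\rho|p_t|\ge(\rho/r)(u_t+r|p_t|)$. Summing over $t$ proves (a).

For (b), a price can rise only when $\xi_{tj}>0$. In that case $p_{tj}\le y_{tj}\le W^2$, so $p_{t+1,j}\le(e^{1/2}+1/4)W^2\le2W^2$. Ignoring the additive terms gives $P_j\ge b_j\exp(\eta(\sum_t\xi_{tj}-\rho\ell))$, which is the second claim.

For (c), the price is at least $\delta$ after the first hit and at most $2W^2$ after the last one. Comparing the two bounds the number of hits. Similarly, if $N_j(\theta)\ge1$, the price is at least $\delta\theta$ after the first hit of density above $\theta$. Hence $P_j\ge\delta\theta\exp(\eta(N_j(\theta)-1-\rho\ell))$. The integrand is therefore at most $\eta^{-1}(\ln(B/\theta))^+$, where $B=e^{-\eta(c-1)}P_j/\delta$, and $\int_0^B\ln(B/\theta)\,\rmd\theta=B$.
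\end{proof}

\section{Serving a Block by Replay}\label{sec:stage}
Throughout this section, we fix a length $\ell\le n/4$ with $K\coloneqq r\ell\ge10^8\Lambda$, and put
\[
\eta\coloneqq\eps(K)\le10^{-4},\qquad\sigma\coloneqq\eta K=\Lambda/\eta=\sqrt{\Lambda K}.
\]
A \emph{stage} works on three fixed, disjoint blocks of $\ell$ positions. They are used for training, calibration and service, in this order. The stage allocates resources only in the service block.

\subsection{The Algorithm}
\paragraph{Training.} Split the training block into phases of lengths $\ell_1=\lceil\sqrt\eta\,\ell\rceil$ and $\ell_2=\ell-\ell_1$, and let $K_i=r\ell_i$. Note that $\sqrt\eta K\le K_1\le2\sqrt\eta K$. Set
\[
\eta_1=\sqrt\eta,\qquad\eta_2=\eta,\qquad\delta=\eta^2/d,\qquad\rho_1\ell_1=K_1-\sigma,\qquad\rho_2\ell_2=K_2-18\sigma.
\]
Both phases use rounded charges.
\begin{enumerate}
\item Run $\Price(\eta_1,\rho_1,\delta,0)$ on the first phase. Let $\theta_j$ be $2/K_1$ times the sum of the densities of the hits on $j$.
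\item Run $\Price(\eta_2,\rho_2,\delta,b)$ on the second phase, with $b_j=\theta_j/d$.
\end{enumerate}
Store the step, resource, size and stake of every hit. These data determine the price vectors $p_1,\ldots,p_\ell$ shown to the $\ell$ training requests.

\paragraph{Replay.} To \emph{replay} a request, draw $t\in[\ell]$ and a label in $[n]$ uniformly and independently, and make a demand query at $p_t$. The \emph{key} of each resulting use is the pair (density, label). Keys are ordered lexicographically.

\paragraph{Calibration.} Replay each calibration request and draw rounded charges for its uses. Let $C_j(z)$ count the hits on $j$ with key at least $z$. Put $T\coloneqq K-8\sigma$, and store the $\lceil T\rceil$ largest keys among the hits on each resource. The \emph{cutoff} $h_j$ is the density in the $\lceil K/4\rceil$-th largest of these keys, or $0$ if there are fewer hits.

\paragraph{Service.} Replay each service request. A use of $j$ with key $z$ is \emph{eligible} if $C_j(z)<T$. It is \emph{blocked} if the earlier eligible uses of $j$ in this block have total size above $K-1$. \emph{Grant} the uses that are eligible and not blocked, and trim the other resources from the option.

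\medskip
All counters record sizes as they were before trimming. The \emph{net value} of the service block is the total value demanded minus the stakes of the uses that are not granted. By \Cref{def:request}, the value collected is at least the net value.

\begin{proposition}\label{prop:stage}
A stage uses $O(m(K+L^2))$ words and has the following properties.
\begin{enumerate}
\item[(i)] The granted uses of each resource have total size at most $K$.
\item[(ii)] The expected net value is at least $(K-72\sqrt{\Lambda K})\,\nu$.
\item[(iii)] $\E\sum_jh_j\le8d\nu$. For each $j$, with probability at least $1-3e^{-K/128}$, the service uses of $j$ with density above $h_j$ have total size at most $K/2$.
\end{enumerate}
\end{proposition}

\subsection{Analysis of the Training Block}
For a family $F=(F_j)_{j\in[m]}$ of nonincreasing functions, define the \emph{excess}
\[
\Exc(F,c)\coloneqq\sum_j\int_0^\infty(F_j(\theta)-c)^+\,\rmd\theta.
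\]
If $F_j(\theta)$ is the total size of the uses of $j$ with density above $\theta$, the excess is the stake lost by keeping only the $c$ densest units on each resource.

Let $V_i$, $P^{(i)}$ and $N^{(i)}$ be the quantities of phase $i$. Write $V=V_1+V_2$, $N=N^{(1)}+N^{(2)}$ and $X\coloneqq\Exc(N,K-15\sigma)$.

\begin{lemma}\label{lem:training}
$\E V\le2K\nu$ and $\E[V-8X]\ge(K-50\sigma)\nu$.
\end{lemma}

\begin{proof}
Let $Q_i\coloneqq|P^{(i)}|/\eta_i$.

\paragraph{The final prices bound the excess.} We claim that, in every execution,
\begin{equation}\label{eq:excess}
\Exc(N^{(1)},K_1)\le Q_1/8\qquad\text{and}\qquad X\le(Q_1+Q_2)/8.
\end{equation}
Since $\Lambda/(2\sqrt\eta)\ge\ln d+1/(2\sqrt\eta)$ and $\eta\le10^{-4}$, we have
\begin{equation}\label{eq:tiny}
\delta^{-1}e^{1-\Lambda/(2\sqrt\eta)}\ \le\ \eta^{-2}e^{1-1/(2\sqrt\eta)}\ \le\ 1/16.
\end{equation}
Apply \Cref{lem:price}(c) to the first phase with $c=\sigma$. As $\eta_1\sigma=\Lambda/\sqrt\eta$, inequality \eqref{eq:tiny} gives the first claim.

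For the second claim, fix $j$ and note that $K-15\sigma=K_1+\rho_2\ell_2+3\sigma$. For $\theta<\theta_j$, \Cref{lem:price}(b) and $(\ln x)^+\le x$ give
\[
\big(N_j(\theta)-K+15\sigma\big)^+\ \le\ \big(N^{(1)}_j(\theta)-K_1\big)^++\frac{e^{-3\Lambda}}{\eta}\cdot\frac{P^{(2)}_j}{b_j}.
\]
This range has length $\theta_j=db_j$, so the last term integrates to at most $P^{(2)}_j/(16\eta)$. For $\theta\ge\theta_j$, the definition of $\theta_j$ gives $N^{(1)}_j(\theta)\le K_1/2$, and hence
\[
\big(N_j(\theta)-K+15\sigma\big)^+\ \le\ \big(N^{(2)}_j(\theta)-\rho_2\ell_2-K_1/2\big)^+.
\]
Since $\eta K_1/2\ge\Lambda/(2\sqrt\eta)$, \Cref{lem:price}(c) and \eqref{eq:tiny} bound the integral of the right-hand side by $P^{(2)}_j/(16\eta)$. Summing over both ranges and all $j$ proves \eqref{eq:excess}.

\paragraph{The value pays for the final prices.} Each $p_t$ depends on fewer than $\ell$ positions, so \Cref{lem:utility} applies with $n'\ge\ell$ and gives $\E[u_t+r|p_t|]\ge(1-4\eta)r\nu$. By \Cref{lem:price}(a) and $\eta_1K_1\le2\sigma$,
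\begin{align*}
\E[(1+2\eta_1)V_1-Q_1]&\ge(K_1-7\sigma)\nu,\\
\E[(1+2\eta)V_2-Q_2+|b|/\eta]&\ge(K_2-23\sigma)\nu.
\end{align*}
The expected sum of the densities of the first-phase hits equals the expected total stake of that phase, which is at most $d\,\E V_1$. Thus $\E|b|/\eta\le2\E V_1/(\eta K_1)\le2\eta_1\E V_1$, and
\begin{equation}\label{eq:value}
\E[V+4\eta_1V_1+2\eta V_2-Q_1-Q_2]\ \ge\ (K-30\sigma)\nu.
\end{equation}
The right-hand sides above are nonnegative, so $\E Q_1\le2\E V_1$ and $\E[Q_1+Q_2]\le2\E V$.

\paragraph{The value is not too large.} By linear programming duality, some $q\ge0$ satisfies $\OPT=k|q|+\sum_iu_i(q)$. Apply \eqref{eq:trim} at prices $q$ to each demanded option, and write
\[
\min\{s_j,q_ja_j\}=\int_0^{q_j}a_j\one{y_j>\theta}\,\rmd\theta.
\]
Each position holds a uniformly random request, so
\[
\E V\ \le\ \frac{\ell}{n}\sum_iu_i(q)+\sum_j\int_0^{q_j}\E N_j(\theta)\,\rmd\theta\ \le\ K\nu+\E\,\Exc(N,K).
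\]
By \eqref{eq:excess}, the last term is at most $\E V/4$. Hence $\E V\le2K\nu$. The same argument for the first phase alone gives $\E V_1\le2K_1\nu$.

These two bounds imply $\E[4\eta_1V_1+2\eta V_2]\le20\sigma\nu$. Together with \eqref{eq:value} and \eqref{eq:excess}, this proves the lemma.
\end{proof}

\subsection{From Training to Replay}
Let $H$ consist of the training requests, their order and their charges. Given $H$, the calibration and service requests are drawn without replacement from the set $R$ of the other $n-\ell$ requests. For a block of $\ell$ replayed requests, let $\bar V$ be the expected total value demanded given $H$. Let $\bar N_j(\theta)$ be the expected total size, given $H$, of the uses of $j$ with density above $\theta$. Put $\bar K\coloneqq K-11\sigma$ and $\bar X\coloneqq\Exc(\bar N,\bar K)$.

The next lemma compares replay with training one density level at a time, so it needs no union bound over levels or resources. Its symmetrization step is in the style of de la Pe\~na~\cite{dlP99}.

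\begin{lemma}\label{lem:replay}
$\E\bar V=\E V$ and $\E\bar X\le2\E X+\eta\,\E V$.
\end{lemma}

\begin{proof}
For the analysis only, take $\ell$ positions outside the training block. Let the $t$-th of these \emph{ghost} requests demand at $p_t$, and draw rounded charges for it. Let $V'$ and $N'$ be the ghost value and hit counts. Then $\E[V'\mid H]=\bar V$ and $\E[N'_j(\theta)\mid H]=\bar N_j(\theta)$.

Reveal the $t$-th training request and the $t$-th ghost request together, with their charges, for $t=1,\ldots,\ell$. The earlier pairs determine $p_t$, and given them the two members of the current pair are exchangeable. It follows that $\E V'=\E V$ and $\E N'_j(\theta)=\E N_j(\theta)$.

Fix $j$ and $\theta$, and let $\Delta\coloneqq N'_j(\theta)-(1+2\eta)N_j(\theta)$. If both members of a pair are counted, or neither is, the pair multiplies $e^{\eta\Delta}$ by at most $1$. If exactly one is counted, the conditional mean of the multiplier is $(e^\eta+e^{-\eta(1+2\eta)})/2\le1$. Therefore $\E e^{\eta\Delta}\le1$. Since $\E\Delta=-2\eta\,\E N_j(\theta)$, we get
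\[
\E\big[e^{\eta\Delta}-1-\eta\Delta\big]\ \le\ 2\eta^2\,\E N_j(\theta).
\]
For $x\ge z\ge2$ we have $x-z\le e^{x-z-1}\le e^{-z}(e^x-1-x)$. So $(x-z)^+\le e^{-z}(e^x-1-x)$ for every real $x$ and every $z\ge2$. Taking $x=\eta\Delta$ and $z=2\Lambda$ yields
\[
\E(\Delta-2\sigma)^+\ \le\ 2\eta e^{-2\Lambda}\,\E N_j(\theta)\ \le\ (\eta/d)\,\E N_j(\theta).
\]
Next, $(1+2\eta)(K-15\sigma)+2\sigma\le\bar K$. By Jensen's inequality,
\[
\E(\bar N_j(\theta)-\bar K)^+\ \le\ \E(N'_j(\theta)-\bar K)^+\ \le\ 2\,\E(N_j(\theta)-K+15\sigma)^++\frac\eta d\,\E N_j(\theta).
\]
Integrate over $\theta$ and sum over $j$. The expected total stake $\sum_j\int\E N_j(\theta)\,\rmd\theta$ is at most $d\,\E V$, which gives the claim.
\end{proof}

\subsection{Analysis of the Service Block}
In this subsection we condition on $H$ and fix a resource $j$. Let $G(z)$ be the expected total size of the uses of $j$ with key at least $z$ in a replayed block. Because of the labels, a single key contributes at most $\ell/n\le1$ to $G$. Consequently, for $0\le g<\bar N_j(0)$ there is a key $z_g$ with $g<G(z_g)\le g+1$.

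We use two tail bounds, proved in \Cref{sec:technical}. Let $Z$ be a sum of $[0,1]$-valued terms, obtained by applying the same randomized rule independently to requests drawn without replacement. For $\lambda\in(0,1]$,
\begin{equation}\label{eq:tails}
\Pr[Z\ge x]\le e^{-\lambda(x-(1+\lambda)\E Z)}\qquad\text{and}\qquad\Pr[Z\le x]\le e^{-\lambda((1-\lambda)\E Z-x)}.
\end{equation}

\begin{lemma}\label{lem:service}
Given $H$, the expected net value is at least $(1-10\eta)\bar V-\bar X$.
\end{lemma}

\begin{proof}
Let $\bar S_j\coloneqq\int_0^\infty\bar N_j(\theta)\,\rmd\theta$ be the expected stake on $j$, so that $\sum_j\bar S_j\le d\bar V$. To bound the probability that a use is refused, we also condition on its request and on that request's replay coins. The other requests are then drawn from $R$ minus one element. This changes each $G(z)$ by at most $\ell/(|R|-1)\le1$.

\paragraph{Ineligible uses.} Lay out the keys in decreasing order along $[0,\bar N_j(0)]$, giving each key an interval whose length is its contribution to $G$. The keys with density above $\theta$ fill $[0,\bar N_j(\theta)]$. If the interval of $z$ contains a point $g\le\bar K$, then $C_j(z)$ has conditional mean at most $g+2$. We have $(1+\eta)(g+2)\le g+2\sigma$ and $T=\bar K+3\sigma$. So \eqref{eq:tails} with $\lambda=\eta$ gives
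\[
\Pr[C_j(z)\ge T]\ \le\ e^{-\Lambda}e^{-\eta(\bar K-g)}.
\]
This bound increases with $g$. Its average over any initial segment of $[0,\bar K]$ is thus at most its average over $[0,\bar K]$, which is at most $e^{-\Lambda}/(\eta\bar K)\le2\eta/d$. Hence the ineligible uses of density above $\theta$ have expected total size at most
\[
(\bar N_j(\theta)-\bar K)^++(2\eta/d)\,\bar N_j(\theta).
\]
Integrating over $\theta$ and summing over $j$, the expected stake of all ineligible uses is at most $\bar X+2\eta\bar V$.

\paragraph{Blocked uses.} Consider the $t$-th service request, and put
\[
x\coloneqq1-\frac{t-1}{\ell},\qquad g\coloneqq T+4\sigma+\frac{xK}{4}.
\]
Note that $K/2\le g\le2K-2$. Suppose first that $g<\bar N_j(0)$, and let $z=z_g$. If $C_j(z)\ge T$, every eligible key exceeds $z$. So a use of $j$ at step $t$ can be blocked only in one of two ways.
\begin{itemize}
\item $C_j(z)<T$. The mean of $C_j(z)$ is at least $g-1$, and
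\[
(1-\eta)(g-1)-T\ \ge\ g-1-2\sigma-T\ \ge\ \sigma+xK/4.
\]
\item The uses of $j$ with key at least $z$ in the first $t-1$ service requests have total size above $K-1$. Their mean total size is at most $(1-x)(g+2)$, and
\[
K-1-(1+\eta)(1-x)(g+2)\ \ge\ K-1-(g+2-xK/2+2\sigma)\ \ge\ \sigma+xK/4.
\]
\end{itemize}
By \eqref{eq:tails} with $\lambda=\eta$, each has probability at most $e^{-\Lambda}e^{-x\sigma/4}$. If $g\ge\bar N_j(0)$, the second estimate applies to all uses of $j$ and suffices by itself.

Each service position has expected stake $\bar S_j/\ell$ on $j$. The blocked uses of $j$ therefore have expected stake at most
\[
2e^{-\Lambda}\cdot\frac{\bar S_j}{\ell}\sum_{i=1}^{\ell}e^{-i\sigma/(4\ell)}\ \le\ \frac{8}{d\sigma}\,\bar S_j\ \le\ \frac{8\eta}{d}\,\bar S_j.
\]
Summing over $j$ gives at most $8\eta\bar V$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \Cref{prop:stage}]
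Part (i) holds because sizes are at most $1$. For (ii), \Cref{lem:training,lem:replay,lem:service} show that the expected net value is at least
\[
\E[V-2X]-11\eta\,\E V\ \ge\ (K-72\sigma)\nu.
\]

For (iii), $h_j$ is at most $4/K$ times the sum of the densities of the calibration hits on $j$. Hence $\E\sum_jh_j\le4d\,\E\bar V/K\le8d\nu$. Now condition on $H$ and let $g=3K/8$. Suppose that $g<\bar N_j(0)$. If $C_j(z_g)\ge K/4$, every use with density above $h_j$ has key above $z_g$. By \eqref{eq:tails} with $\lambda=1/8$, the probability that $C_j(z_g)<K/4$ is at most $e^{-5K/512}$. Likewise, the service uses with key at least $z_g$ exceed total size $K/2$ with probability at most $2e^{-5K/512}$. If $g\ge\bar N_j(0)$, the latter bound applies to all uses of $j$.

Finally, $\delta\ge1/(nm)$ and $1/\eta_i\le\sqrt K$. By \Cref{lem:price}(c), each resource has $O(K+L\sqrt K)=O(K+L^2)$ training hits. Each hit takes $O(1)$ words. Calibration and service add $O(K)$ words per resource.
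\end{proof}

\section{Optimal Packing in Near-Linear Memory}
We now prove \Cref{thm:main}. We may assume $k\ge\Lambda$, since the claim is otherwise vacuous. In this section, $\eta\coloneqq\eps(k)$ and $K_0\coloneqq10^8L^2$.

\subsection{The Algorithm}
If $k\le64K_0$, let $n_0=n$. The algorithm then consists of the warm-up alone. Otherwise, set
\[
\ell=\lceil K_0/r\rceil,\qquad K=r\ell\in[K_0,2K_0],\qquad n_0=4\ell,\qquad M=\left\lceil\frac{4L}{\eta K}\right\rceil.
\]
Then $(4+M)K\le10K_0+4L\sqrt k\le k/2$. The stream is divided into a warm-up of length $n_0$, a main phase, and a repayment phase of length $M\ell$. The main phase has fair share $K^*\coloneqq k-(4+M)K\ge k/2$.

\paragraph{Warm-up.} Define $t_0=n_0$ and $t_{i+1}=t_i-\lfloor t_i/4\rfloor$. Let $I$ be the first index with $r\lfloor t_I/4\rfloor<10^8\Lambda$. Give the empty option to the first $t_I$ requests. For each $i<I$, run a stage with service block $(t_{i+1},t_i]$. Its training and calibration blocks are the two blocks of the same length that immediately precede the service block. Different stages use independent coins.

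If $n_0<n$, stage $0$ has block length $\ell$. Keep its training data, calibration data and cutoffs $h_j$.

\paragraph{Main phase.} Run $\Price(\eta,(1-4\eta)r,0,b)$ with exact charges and
\[
b_j\coloneqq\frac{h_j}{d}+\frac1{mk}.
\]
Give every request the option that it demands. At the end, the \emph{debt} of resource $j$ is $\beta_j\coloneqq(\sum_ta_{tj}-K^*)^+$.

\paragraph{Repayment.} Divide the remaining positions into $M$ blocks of length $\ell$. Treat each as a new service block for stage $0$, with fresh counters. In addition, \emph{cancel} every granted use of $j$ with density at most $h_j$, as long as the total size already cancelled on $j$ is less than $\beta_j$. Cancelled uses are trimmed together with the refused ones. They do not affect the counters of the service rule.

\medskip
As a safeguard, the algorithm tracks the true loads and substitutes the empty option whenever its choice would exceed a capacity. The rest of the algorithm ignores these substitutions.

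\subsection{The Analysis}
Let $V^*$ be the value collected in the main phase, let $P$ be its final prices, and let $D$ be the total stake cancelled during repayment.

\begin{lemma}\label{lem:debt}
In every execution, $\beta_j\le MK/2$ for all $j$. Moreover, $\E[V^*-D]\ge(K^*-O(\sqrt{\Lambda k}))\,\nu$.
\end{lemma}

\begin{proof}
Suppose that $\beta_j>0$. By \Cref{lem:price}(b), $\beta_j\le\eta^{-1}\ln(P_j/b_j)-4\eta K^*$. Since $4\eta^2K^*\ge2\Lambda$, this gives
\[
e^{\eta\beta_j}\ \le\ e^{-2\Lambda}P_j/b_j.
\]
We have $1/(mk)\le b_j\le2W^2$, and so $P_j\le2W^2$. Therefore $\beta_j\le2L/\eta\le MK/2$.

The size cancelled on $j$ is at most $\beta_j+1\le e^{\eta\beta_j}/\eta$, and each cancelled use has density at most $h_j\le db_j$. The stake cancelled on $j$ is thus at most $de^{-2\Lambda}P_j/\eta\le P_j/(2\eta)$. Nothing is cancelled when $\beta_j=0$. Hence
\[
V^*-D\ \ge\ V^*-\frac{|P|}{2\eta}\ \ge\ \frac{(1+2\eta)V^*-|P|/\eta}{1+2\eta}.
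\]

The prices at position $t$ of the stream depend only on earlier positions and on coins. So \Cref{lem:utility} applies there with $n'=n-t+1$. As $\sum_{n'=1}^n\eps(rn')\le2\eta n$, \Cref{lem:price}(a) gives
\[
\E\big[(1+2\eta)V^*-|P|/\eta\big]\ \ge\ (1-\eta)(1-4\eta)(K^*-8\eta k)\nu-\E|b|/\eta.
\]
By \Cref{prop:stage}(iii), $\E|b|\le8\nu+1/k\le9\nu$. The lemma follows from $1/\eta\le\eta k=\sqrt{\Lambda k}$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
We first analyze the algorithm without the safeguard.

\paragraph{The warm-up.} Its service blocks partition $(t_I,n_0]$, so it uses at most $rn_0$ of each resource. We have $rt_I=O(\Lambda)$, and $t_{i+1}\le7t_i/8$ for $i<I$. By \Cref{prop:stage}(ii), the expected value of the warm-up is at least
\[
\Big(rn_0-O(\Lambda)-72\sum_{i<I}\sqrt{\Lambda rt_i}\Big)\nu\ \ge\ \big(rn_0-O(\sqrt{\Lambda k})\big)\nu.
\]
This proves the ratio when $n_0=n$. Assume from now on that $n_0<n$.

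\paragraph{The total value.} Before cancellations, the decisions in a repayment block depend only on that block, its coins, and the training and calibration data of stage $0$. So \Cref{prop:stage} applies to each of the $M$ blocks. Their expected total net value is at least $(MK-72M\sqrt{\Lambda K})\nu$, and
\[
M\sqrt{\Lambda K}\ \le\ \sqrt{\Lambda K}+4L\sqrt{k/K}\ =\ O(\sqrt{\Lambda k}).
\]
Now add the warm-up and apply \Cref{lem:debt}. Since $rn_0+K^*+MK=k$, the expected value is at least $(k-O(\sqrt{\Lambda k}))\nu=(1-O(\sqrt{\Lambda/k}))\OPT$.

\paragraph{The safeguard.} Call an execution \emph{good} if the size bound of \Cref{prop:stage}(iii) holds for every resource in every repayment block. Fix $j$ in a good execution. If the size cancelled on $j$ reaches $\beta_j$, the repayment phase uses at most $MK-\beta_j$. Otherwise, only uses of density above $h_j$ survive, and they total at most $MK/2\le MK-\beta_j$. In both cases, the load of $j$ is at most
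\[
rn_0+(K^*+\beta_j)+(MK-\beta_j)=k.
\]
So the safeguard never acts in a good execution. An execution fails to be good with probability at most $3mMe^{-K/128}\le3mne^{-4L}\le1/(n^2W)$. The total value is at most $nW$, so the safeguard costs at most $1/n\le\nu$ in expectation.

\paragraph{Memory and queries.} Stage $i$ is active only in positions $(t_i/4,t_i]$, apart from the reuse of stage $0$. Hence $O(1)$ stages are active at any time, and each makes one demand query per request. Every stage has fair share at most $rn_0=O(L^2)$, and so uses $O(mL^2)$ words. The prices of the main phase are determined by the time, the cutoffs and the cumulative sizes $\sum_ta_{tj}$. These take $O(m)$ words, as do the repayment counters.
\end{proof}

\paragraph{Finite precision.} The algorithm never stores a real-valued price, and recomputes prices from stored integers. It may also make its queries at prices rounded up, by a fixed rule, by at most $1/(mn^2)$ each. Demanded uses still satisfy $y_j\ge p_j$, and each utility drops by at most $1/n^2$. This changes the total value bound by $O(1/n)=O(\nu)$.

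\subsection{Small Capacities}
\begin{proof}[Proof of \Cref{cor:small}]
Choose an integer $k^*=\Theta(\Lambda)$ such that \Cref{thm:main} gives ratio at least $1/2$ for all capacities at least $k^*$. We may assume $k<k^*$. Simulate that algorithm with capacity $k^*$, or give every request its best option if $k^*>n$. The simulated options have load at most $k^*$ on each resource and expected value at least $\OPT/2$.

Keep each simulated option independently with probability
\[
q\coloneqq\frac{\kappa}{ek^*}\,(2d)^{-1/\kappa}.
\]
Trim resource $j$ from a kept option if the earlier kept options, before trimming, have total size at least $\kappa$ on $j$. By the choice of $\kappa$, no load exceeds $k$.

Condition on the simulation. By the Chernoff bound, a given resource is trimmed from a given kept option with probability at most $(eqk^*/\kappa)^\kappa=1/(2d)$. A simulated option $(w,a,s)$ therefore contributes at least $q(w-\sum_js_j/(2d))\ge qw/2$ in expectation. The ratio is at least $q/4$.
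\end{proof}

\section{Linear Memory Is Necessary}
\begin{proof}[Proof of \Cref{thm:lower}]
Let $q\coloneqq\lfloor\frac14\log_2(m/S)\rfloor$. We show that the ratio is at most $8/(q+2)$.

\paragraph{The instance.} Give each resource $j$ an independent level $z_j\in\{0,\ldots,q\}$, with $\Pr[z_j\ge l]=2^{-l}$ for $0\le l\le q$. For each pair $(j,l)$ with $0\le l\le q$, create $k$ \emph{slots}, so that $n=m(q+1)k$. If $z_j\ge l$, each of these slots holds a request that offers value $2^l$ for one unit of $j$. Otherwise, it holds a request with only the empty option. Then $\OPT=k\sum_j2^{z_j}$, and $\E\,\OPT=km(q+2)/2$.

It suffices to show that every algorithm has expected value at most $4km$ on this distribution. We may fix its random bits. Put
\[
\pi_j\coloneqq2^q\,\one{z_j=q},\qquad Y_{jl}\coloneqq\one{z_j\ge l}\,(2^l-\pi_j).
\]
Accepting a request of type $(j,l)$ earns $\pi_j+Y_{jl}$. The terms $\pi_j$ add up to at most $k\sum_j\pi_j$, which has mean $km$. The variables $Y_{jl}$ have mean zero, satisfy $|Y_{jl}|\le2^q$, and are independent across resources.

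\paragraph{A single step.} Fix a step, and let $U$ be the set of slots that have not yet arrived. This set is independent of the levels. The memory state determines the set $A$ of types that the algorithm would accept, so $A$ is one of at most $2^S$ fixed sets. Given the levels and the past, the next slot is uniform in $U$. The expected $Y$-term of this step is therefore at most
\[
\E\left[\frac1{|U|}\max_A\sum_j\sum_{l:\,(j,l)\in A}n_{jl}Y_{jl}\right],
\]
where $n_{jl}$ counts the slots of type $(j,l)$ in $U$. Let $n_j=\sum_ln_{jl}$, so that $\sum_jn_j^2\le(q+1)k|U|$.

For fixed $U$ and $A$, the sum over $j$ has independent, mean-zero terms bounded by $2^qn_j$ in absolute value. By Hoeffding's lemma, it is sub-Gaussian with variance proxy $4^q(q+1)k|U|$. The expected maximum of $2^S$ sub-Gaussian variables with variance proxy $v$ is at most $\sqrt{2vS\ln2}$. So this step contributes at most $2^q\sqrt{2S(q+1)k/|U|}$.

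\paragraph{All steps.} Summing over $|U|=1,\ldots,n$ and using $\sqrt{S/m}\le4^{-q}$, the $Y$-terms contribute at most
\[
2^{q+1}\sqrt{2S(q+1)kn}\ =\ km\cdot2^{q+1}(q+1)\sqrt{2S/m}\ \le\ km\cdot2\sqrt2\,(q+1)2^{-q}\ \le\ 3km.\qedhere
\]
\end{proof}

\appendix
\section{Technical Lemmas}\label{sec:technical}
We use Hoeffding's comparison theorem~\cite[Theorem~4]{Hoe63}. If $Z$ and $Z'$ are sums of the same number of draws from a finite population of reals, without and with replacement respectively, then $\E f(Z)\le\E f(Z')$ for every continuous convex function $f$.

\begin{lemma}\label{lem:mgf}
Draw requests without replacement from a fixed population, and apply to each an independent copy of the same randomized map $\phi$ into $[0,1]$. The sum $Z$ of the results satisfies $\E e^{\lambda Z}\le\exp((\lambda+\lambda^2)\E Z)$ for $|\lambda|\le1$. Consequently, the bounds \eqref{eq:tails} hold.
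\end{lemma}

\begin{proof}
Let $g(i)\coloneqq\E e^{\lambda\phi(i)}\le1+(e^\lambda-1)\E\phi(i)$. Given the sample, the mean of $e^{\lambda Z}$ is $\exp(\sum_i\ln g(i))$, where $i$ ranges over the sample. Apply the comparison theorem to the numbers $\ln g(i)$ with $f=\exp$. This gives $\E e^{\lambda Z}\le\exp((e^\lambda-1)\E Z)$, and $e^\lambda-1\le\lambda+\lambda^2$. Markov's inequality with $\pm\lambda$ then gives \eqref{eq:tails}.
\end{proof}

\begin{proof}[Proof of \Cref{lem:utility}]
Let $K=rn'$ and $\lambda=\eps(K)$. We may assume $\lambda\le1/4$. Fix an optimal fractional solution, and let $\bar w_i$, $\bar a_{ij}$ and $\bar s_{ij}$ be the average value, sizes and stakes that it assigns to request $i$. Then
\[
\sum_i\bar w_i=\OPT,\qquad\sum_i\bar a_{ij}\le k,\qquad\sum_j\bar s_{ij}\le d\bar w_i.
\]
Let $U$ be the set of requests in the $n'$ positions that were not fixed. It is a uniformly random set of size $n'$. Given $U$ and $p$, the request in the statement is uniform in $U$. Define
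\[
Z_j\coloneqq\sum_{i\in U}\bar a_{ij},\qquad c\coloneqq1+(1+2\lambda)K,\qquad\varphi_j\coloneqq\frac{(Z_j-c)^+}{\max\{Z_j,c\}}.
\]
Then $(1-\varphi_j)Z_j\le c$. In \eqref{eq:trim}, bound each minimum by $\varphi_js_j+(1-\varphi_j)p_ja_j$. Averaging over the fractional solution and summing over $U$ gives
\begin{equation}\label{eq:sum-utility}
\sum_{i\in U}u_i(p)\ \ge\ \sum_{i\in U}\Big(\bar w_i-\sum_j\varphi_j\bar s_{ij}\Big)-c\,|p|.
\end{equation}

Given $i\in U$, we have $Z_j\le1+Z'$, where $Z'$ is a sum of $n'-1$ draws without replacement. Its mean is at most $k(n'-1)/(n-1)\le K$. By \Cref{lem:mgf} and $x^+\le e^{\lambda x}/\lambda$,
\[
\E[\varphi_j\mid i\in U]\ \le\ \frac{\exp\big(\lambda(1-c)+(\lambda+\lambda^2)K\big)}{\lambda K}\ =\ \frac{e^{-\Lambda}}{\lambda K}\ \le\ \frac\lambda d.
\]
Take expectations in \eqref{eq:sum-utility} and divide by $n'$. Since $1\le\lambda K$, we have $c/n'\le(1+3\lambda)r$. So the request $i$ in the statement satisfies
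\[
\E u_i(p)\ \ge\ (1-\lambda)r\nu-(1+3\lambda)\,r\,\E|p|.
\]
As $u_i(p)\ge0$, it follows that $\E[u_i(p)+r|p|]\ge\frac{1-\lambda}{1+3\lambda}\,r\nu\ge(1-4\lambda)\,r\nu$.
\end{proof}

\end{document}
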